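# A short proof that the two uniform infinite quadrangulations have the same law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ménard proved that uniform quadrangulations converge locally to the image, under Schaeffer's map, of the uniform infinite well-labelled tree of Chassaing and Durhuus. We give a short proof. Its probabilistic part consists of one counting inequality and two applications of Fatou's lemma.

## 1. Introduction

Let $\nu_n$ be the uniform law on rooted planar quadrangulations with $n$ faces, and $\mu_n$ the uniform law on well-labelled trees with $n$ edges. Schaeffer's bijection $\Phi$ sends $\mu_n$ to $\nu_n$. Chassaing and Durhuus [CD] proved that $\mu_n$ has a local limit $\mu$, and extended $\Phi$ to $\mu$-almost every infinite tree. Krikun [K] proved that $\nu_n$ has a local limit $\nu$. Definitions are recalled in Section 2.

**Theorem 1** (Ménard [M]). *The measures $\nu_n$ converge weakly to $\Phi_*\mu$ on the space $(\overline{\mathbf Q},d_{\mathbf Q})$ of quadrangulations with the local distance. In particular, $\nu=\Phi_*\mu$.*

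The difficulty is that $\Phi$ is not continuous. A vertex with a small label is close to the root of the quadrangulation, however far it is from the root of the tree.

**Previous work.** Ménard bounds the $\mu_n$-probability that a small label occurs above a large generation $S$. He first shows that, with high probability, all labels at generation $S$ exceed $S^\alpha$, for $\alpha<1/2$. This step uses the Markov chain of labels on the spine, hitting probabilities for this chain, its convergence to a nine-dimensional Bessel process (Lamperti's theorem), and the height tail of critical Galton–Watson trees. He then takes a union bound over the subtrees above generation $S$, which needs Taylor expansions, the mean size of that generation, and $\alpha>1/3$.

I know of no other proof of Theorem 1. Caraceni and Curien [CC, §3.4] and Dieuleveut [D] prove uniform estimates in the same spirit for related models. Curien, Ménard and Miermont [CMM] give a simpler construction of $\nu$, but it uses a different tree, with unconstrained labels, and does not identify $\Phi_*\mu$.

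**What is new.** We count good trees from below instead of bounding the bad ones from above. We cut the tree at a single vertex and leave the rest of it unconstrained. If this vertex has label $l$, then requiring all labels above it to exceed $K$ costs, in the limit, an exact factor $d_{l-K}/d_l$. This factor tends to $1$ as $l\to\infty$, and none of the estimates listed above is needed.

The argument shows directly that the subtree spanned by the labels at most $K$ converges in total variation (Proposition 2). That subtree determines a ball of the quadrangulation (Lemma 3), and the theorem follows.

We use no result of [M] or [K], so, as in [M], Krikun's convergence theorem is reproved. Some ideas are borrowed. Grafting at a leaf and formula (1) come from [CD, Proposition 4.1]. Counting trees by shifting their labels is also used in [M]. Lemma 3 is a variant of [M, Proposition 4], with a shorter proof.

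## 2. Definitions and quoted facts

### Trees

Trees are rooted, plane and locally finite, and $|t|$ is the number of edges of $t$. An *$l$-tree* is a tree with integer labels $\ell(v)\ge1$ on its vertices, such that the root has label $l$ and adjacent labels differ by at most $1$. A *well-labelled tree* is a $1$-tree. A sequence of trees converges *locally* to $\omega$ if, for every $h$, its terms eventually agree with $\omega$ up to generation $h$, labels included. A *spine* is an infinite simple path from the root.

Let $D_n^{(l)}$ be the number of $l$-trees with $n$ edges, and put $D_n=D_n^{(1)}$. We quote three facts from [CD].

* **(F1)** For the local topology, $\mu_n$ converges weakly to a probability measure $\mu$, carried by infinite trees with exactly one spine [CD, Theorems 3.1 and 4.3].
* **(F2)** Under $\mu$, almost surely each label occurs finitely many times [CD, Theorem 5.9].
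* **(F3)** There are numbers $d_l>0$ such that, for all $l\ge1$ and $m\ge0$,
$$\lim_{n\to\infty}\frac{D^{(l)}_{n-m}}{D_n}=12^{-m}d_l .$$
Moreover $d_{l-1}/d_l\to1$ as $l\to\infty$, since $d_l$ is a rational function of $l$ [CD, equation (6) and Lemma 2.5].

We set $D_n^{(l)}=d_l=0$ for $l\le0$.

Facts (F1) and (F2) are already needed to define $\Phi_*\mu$. The appendix shows that (F2) and (F3) follow quickly from (F1) and Tutte's formula for $D_n$.

### Quadrangulations

For a rooted quadrangulation $q$ and $R\ge1$, let $B_R(q)$ be the rooted map formed by the faces that have a vertex at distance less than $R$ from the root vertex. Put
$$d_{\mathbf Q}(q,q')=\bigl(1+\sup\{R: B_R(q)=B_R(q')\}\bigr)^{-1},$$
with $\sup\emptyset=0$. The space $\overline{\mathbf Q}$ is the completion of the set of finite rooted quadrangulations for this distance. Each $B_R$ extends continuously to $\overline{\mathbf Q}$. An infinite quadrangulation is identified with the point of $\overline{\mathbf Q}$ that has the same balls.

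### Schaeffer's map

Let $\mathscr S$ be the set of well-labelled trees with at least one edge, at most one spine, and finitely many vertices of each label. Draw $\omega\in\mathscr S$ on the sphere, with its edges accumulating at a single point if it is infinite. Walking around $\omega$ orders its corners cyclically. In the infinite case the walk goes up one side of the spine and comes back down the other.

A corner carries the label of its vertex. The *successor* of a corner with label $l\ge2$ is the next corner with label $l-1$. It exists because the set of corners with label $l-1$ is finite and nonempty.

Add a vertex $\partial$ outside the tree. Draw an arc from each corner with label $1$ to $\partial$, and an arc along the walk from every other corner to its successor, without crossings. The order of the arcs around each vertex is then as follows:

* within a corner, the walk first meets the arriving arcs, from the most recent origin to the least recent, and then the departing arc;
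* the arcs at $\partial$ are ordered by the cyclic order of their origins.

The arcs form a map $\Phi(\omega)$, rooted at the arc from $\partial$ to the root corner. This is the form of the construction given in [LM, §2.2]. The three-step description in [CD, M] gives the same map: it keeps a tree edge wherever we draw an arc alongside that single edge.

We use the basic properties of $\Phi$; see [CV, S], and [CD, §6] for infinite trees.

* **(F4)** The map $\Phi(\omega)$ is a quadrangulation, in which each vertex $v$ of $\omega$ is at distance $\ell(v)$ from $\partial$. For $n\ge1$, $\Phi$ is a bijection from well-labelled trees with $n$ edges to rooted quadrangulations with $n$ faces.

## 3. The subtree of small labels converges

For $K\ge1$ and a well-labelled tree $\omega$, let $T_K(\omega)$ be the labelled plane subtree formed by the vertices with label at most $K$ and their ancestors. On $\mathscr S$, the map $T_K$ takes values in the countable set of finite trees. It is Borel, being the pointwise limit as $h\to\infty$ of $T_K$ applied to the first $h$ generations.

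**Proposition 2.** *For every $K\ge1$, the law of $T_K$ under $\mu_n$ converges in total variation to its law under $\mu$.*

*Proof.* Fix $h\ge0$. Let $P_h$ be the countable set of pairs $(t,u)$, where $t$ is a finite well-labelled tree and $u$ is a childless vertex of $t$ at generation $h$.

*Cutting the infinite tree.* If $\omega$ has a unique spine $u_0,u_1,\dots$, let $\omega_h$ be $\omega$ with the strict descendants of $u_h$ removed. This tree is finite by König's lemma, so $(\omega_h,u_h)\in P_h$.

For $(t,u)\in P_h$, let $\mathrm{Gr}(t,u)$ be the set of trees obtained from $t$ by grafting a finite or infinite $\ell(u)$-tree at $u$. A tree $\omega$ with a unique spine belongs to $\mathrm{Gr}(t,u)$ exactly when $(\omega_h,u_h)=(t,u)$. Membership in $\mathrm{Gr}(t,u)$ depends on finitely many generations, so this set is open and closed. By (F1) and (F3),
$$\mu\bigl((\omega_h,u_h)=(t,u)\bigr)=\lim_{n\to\infty}\frac{D^{(\ell(u))}_{n-|t|}}{D_n}=12^{-|t|}\,d_{\ell(u)}.\tag{1}$$

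*Counting finite trees.* Take $(t,u)\in P_h$ with $|t|<n/2$. Graft at $u$ an $\ell(u)$-tree with $n-|t|$ edges whose labels all exceed $K$. Subtracting $K$ from these labels shows that there are exactly $D^{(\ell(u)-K)}_{n-|t|}$ choices.

The resulting tree $\omega$ has $n$ edges and satisfies $T_K(\omega)=T_K(t)$. It also determines $(t,u)$, because $u$ is its only vertex at generation $h$ with more than $n/2$ strict descendants. Hence, for every finite well-labelled tree $s$,
$$\mu_n(T_K=s)\ \ge \sum_{\substack{(t,u)\in P_h\\ T_K(t)=s}}\mathbf 1_{\{|t|<n/2\}}\,\frac{D^{(\ell(u)-K)}_{n-|t|}}{D_n}.$$

*Passing to the limit.* By Fatou's lemma and (F3), and then by (1),
$$\liminf_{n\to\infty}\mu_n(T_K=s)\ \ge\sum_{\substack{(t,u)\in P_h\\ T_K(t)=s}}12^{-|t|}\,d_{\ell(u)-K}
\ =\ \mathbb E_\mu\!\left[\mathbf 1_{\{T_K(\omega_h)=s\}}\,\frac{d_{\ell(u_h)-K}}{d_{\ell(u_h)}}\right].$$

Now let $h\to\infty$. By (F2), almost surely $T_K(\omega_h)=T_K(\omega)$ for all large $h$, and $\ell(u_h)\to\infty$. By (F3), the ratio in the expectation therefore tends to $1$. A second application of Fatou's lemma gives
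$$\liminf_{n\to\infty}\mu_n(T_K=s)\ \ge\ \mu(T_K=s).$$

Both laws are probability measures on the set of finite trees, so their total variation distance is
$$\sum_s\bigl(\mu(T_K=s)-\mu_n(T_K=s)\bigr)^+.$$
Each term tends to $0$ and is at most $\mu(T_K=s)$. As in Scheffé's lemma, the sum tends to $0$ by dominated convergence. ∎

## 4. The subtree of small labels determines the ball

**Lemma 3.** *If $\omega\in\mathscr S$, $R\ge1$ and $K\ge R+2$, then*
$$B_R(\Phi(\omega))=B_R\bigl(\Phi(T_K(\omega))\bigr).$$

*Proof.* The tree $T_K(\omega)$ is finite and contains the children of the root, so it belongs to $\mathscr S$. For a quadrangulation $q$, let $M(q)$ be the rooted submap induced by the vertices at distance at most $R+1$ from the root vertex.

First, $M(q)$ determines $B_R(q)$. Indeed, distances from the root are the same in $M(q)$ as in $q$. Let $v$ be at distance less than $R$ from the root. Every face of $q$ incident to $v$ has degree four, so its whole boundary lies in $M(q)$. Thus the faces around $v$ are the same in $q$ and in $M(q)$.

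Next, by (F4), the edges of $M(\Phi(\omega))$ are the arcs departing from corners with label at most $R+1$. Call these corners *low*. By the definition of $\Phi$, the endpoints of these arcs, their order around each vertex, and the root arc depend only on the following data: the cyclic sequence of low corners, their vertices and labels, and the root corner.

These data are the same for $\omega$ and $T_K(\omega)$. To see this, note that $\omega$ is obtained from $T_K(\omega)$ by attaching branches whose new vertices all have labels greater than $K$. Such branches are attached in corners with label at least $K$. In the cyclic order, each of these corners is replaced by an interval of corners with labels at least $K>R+1$, and nothing else changes. Hence $M(\Phi(\omega))=M(\Phi(T_K(\omega)))$. ∎

## 5. Proof of Theorem 1

By Lemma 3, for every $\omega\in\mathscr S$ the finite quadrangulations $\Phi(T_K(\omega))$, $K\ge3$, form a Cauchy sequence whose limit has the same balls as $\Phi(\omega)$. So $\Phi(\omega)$ is indeed a point of $\overline{\mathbf Q}$, and
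$$d_{\mathbf Q}\bigl(\Phi(\omega),\Phi(T_K(\omega))\bigr)\le\frac1{K-1}.\tag{2}$$
In particular, $\Phi:\mathscr S\to\overline{\mathbf Q}$ is Borel, as the limit of the Borel maps $\Phi\circ T_K$.

Let $f:\overline{\mathbf Q}\to\mathbb R$ be bounded and $1$-Lipschitz. Since $\nu_n=\Phi_*\mu_n$ by (F4), inequality (2) gives
$$\left|\int f\,d\nu_n-\int f\,d(\Phi_*\mu)\right|\le\frac2{K-1}+\Bigl|\mathbb E_{\mu_n}\bigl[f(\Phi(T_K))\bigr]-\mathbb E_{\mu}\bigl[f(\Phi(T_K))\bigr]\Bigr|.$$
The last term tends to $0$ as $n\to\infty$, by Proposition 2. As $K$ is arbitrary, the left side tends to $0$. Bounded Lipschitz functions determine weak convergence, so $\nu_n\to\Phi_*\mu$. Krikun's measure $\nu$ is by definition the weak limit of $\nu_n$, hence $\nu=\Phi_*\mu$. ∎

## Appendix. Deriving (F2) and (F3) from (F1)

The proof above is complete. This appendix shows that it does not rest on the explicit formulas or the volume estimates of [CD]. We assume only (F1) and $D_n/D_{n-1}\to12$. The latter follows from Tutte's formula $D_n=2\cdot3^n(2n)!/(n!\,(n+2)!)$ [T].

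**Proof of (F3).** Let $t$ be the path labelled $1,2,\dots,l$, with endpoint $u$. By (F1), the sequence $\mu_n(\mathrm{Gr}(t,u))=D^{(l)}_{n-l+1}/D_n$ converges. Hence $d_l=\lim_n D_n^{(l)}/D_n$ exists. This gives the first limit in (F3), and therefore (1). Adding $1$ to all labels shows that $1=d_1\le d_2\le\cdots$.

Put $w_l=\sum_{n\ge0}12^{-n}D_n^{(l)}$. As $l\to\infty$, $D_n^{(l)}$ increases to $3^n\mathrm{Cat}_n$, where $\mathrm{Cat}_n$ is the Catalan number. So $w_l$ increases to $\sum_n4^{-n}\mathrm{Cat}_n=2$.

If $\ell(u_h)=l$, then $\omega_{h+1}$ is obtained from $\omega_h$ by attaching at $u_h$ the edge to $u_{h+1}$ and a finite $l$-tree on each side of that edge. Summing (1) over these choices gives
$$d_l=\frac{w_l^2}{12}\,(d_{l-1}+d_l+d_{l+1}).$$
Thus the ratios $r_l=d_l/d_{l-1}\ge1$, for $l\ge2$, satisfy $r_{l+1}=2-1/r_l+o(1)$. Their upper limit $r$ is finite and satisfies $r=2-1/r$. Hence $r=1$, and $r_l\to1$. ∎

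**Proof of (F2).** Apply the same decomposition at $u_0,\dots,u_{h-1}$. Since $w_j^2/12\le1/3$ for every $j$, formula (1) gives
$$\mu(\ell(u_h)=l)\le d_l\,\mathbb P(X_h=l),$$
where $X$ is a random walk from $1$ with uniform steps in $\{-1,0,1\}$. The right side tends to $0$ as $h\to\infty$, so $\ell(u_h)\to\infty$ in probability.

For $(t,u)\in P_h$, consider the subset of $\mathrm{Gr}(t,u)$ on which all labels of the grafted tree exceed $K$. This set is closed, and its $\mu_n$-measure tends to $12^{-|t|}d_{\ell(u)-K}$. By (F1), its $\mu$-measure is at least this limit. For fixed $h$ these sets are disjoint up to $\mu$-null sets, and $T_K$ is finite on each of them. By (1),
$$\mu(T_K\text{ is finite})\ \ge\ \mathbb E_\mu\!\left[\frac{d_{\ell(u_h)-K}}{d_{\ell(u_h)}}\right]\xrightarrow[h\to\infty]{}1.$$
This holds for every $K$, which proves (F2). ∎
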